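\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bel}{\boldsymbol{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Best constants in the weighted Littlewood--Paley inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constants in the two inequalities that compare the $L^2(w)$ norms of a function $f$ on $\R^n$ and of its Littlewood--Paley function $g_*(f)$, for weights whose Poisson $A_2$ characteristic is at most $Q$. The constants are given by Gaussian integrals and do not depend on $n$. They are also the best constants for the square function of a continuous martingale. In particular,
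$$
\|f\|_{L^2(w)}\leqslant 4\sqrt Q\,\|g_*(f)\|_{L^2(w)},\qquad \|g_*(f)\|_{L^2(w)}\leqslant 2\sqrt e\,Q\,\|f\|_{L^2(w)},
$$
and neither $4$ nor $2\sqrt e$ can be replaced with a smaller number.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Let $P_y$ be the Poisson kernel of $\R^n$, $n\geqslant1$, and let $\PP\varphi(x,y)=(P_y*\varphi)(x)$ be the harmonic extension of a function $\varphi$ to $\R^{n+1}_+$. A weight is a measurable function $w$ with $0<w<\infty$ almost everywhere. We write $\|f\|_w$ for the norm of a real-valued function $f$ in $L^2(w)$.

We will be concerned with the Littlewood--Paley function
$$
g_*(f)(x)=\Big(2\int_0^\infty\!\!\int_{\R^n}y\,P_y(x-x')\,|\nabla\PP f(x',y)|^2\,dx'\,dy\Big)^{1/2},
$$
where the gradient is taken in all $n+1$ variables. With this normalization $g_*$ preserves the unweighted $L^2$ norm, and for any weight
\begin{equation}\label{LP}
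\|g_*(f)\|_w^2=2\int_{\R^{n+1}_+}y\,|\nabla\PP f|^2\,\PP w\,dx\,dy.
\end{equation}
The size of a weight will be measured by its Poisson, or invariant, $A_2$ characteristic,
$$
[w]=\sup_{\R^{n+1}_+}\PP w\cdot\PP(w^{-1})\geqslant1.
$$

It is known that $\|g_*(f)\|_w$ and $\|f\|_w$ are comparable when $[w]<\infty$. The problem we solve is to determine exactly how far apart they can be: given $Q>1$, what are the best constants in
\begin{equation}\label{main}
K_-\|f\|_w^2\leqslant\|g_*(f)\|_w^2\leqslant K_+\|f\|_w^2,\qquad [w]\leqslant Q\,?
\end{equation}

Weighted estimates for square functions go back to Gundy and Wheeden~\cite{gw}, and the study of their dependence on the $A_2$ characteristic to Buckley~\cite{buckley}. Hukovic, Treil, and Volberg~\cite{htv} proved that the norm of the square function is at most linear in the characteristic; see also Wittwer~\cite{wittwer}. In the opposite direction, Petermichl and Pott~\cite{pp} obtained, in the dyadic setting, an estimate with the square root of the characteristic. The work closest to ours is that of Ba\~nuelos and Os\k{e}kowski~\cite{bo}. Using Bellman functions, they proved both estimates, with these powers and with explicit numerical factors, for continuous martingales and then for Littlewood--Paley functions. These results concern the order of the constants in~\eqref{main}. To our knowledge, the constants themselves have not been found for any $Q>1$, nor have their leading coefficients as $Q\to\infty$.

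To state the answer, let $\ve\in\{+1,-1\}$ and
$$
\gamma(u)=e^{-\ve u^2/2}.
$$
Consider the following system for two numbers $0<s<t$ with $\ve t^2<1$:
\begin{equation}\label{system}
\int_s^t\frac{\gamma(u)}{u^2}\,du=\frac{\gamma(t)}{t(1-\ve t^2)},\qquad t\gamma(t)=2Q\,s\gamma(s).
\end{equation}
We will see that it has a solution for every $Q>1$. Take any solution and put
\begin{equation}\label{const}
K_\pm(Q)=\frac1{s\gamma(s)}\int_s^t\Big(\frac{t^2}{u^2}-1\Big)\gamma(u)\,du,\qquad \ve=\pm1.
\end{equation}
Our first theorem identifies these numbers as best constants, which shows in particular that they do not depend on the solution chosen.

\begin{theorem}\label{t1}
Let $n\geqslant1$ and $Q>1$. If $w$ is a weight on $\R^n$ with $[w]\leqslant Q$ and $f\in L^2(w)$, then
\begin{equation}\label{e1}
K_-(Q)\,\|f\|_w^2\leqslant\|g_*(f)\|_w^2\leqslant K_+(Q)\,\|f\|_w^2.
\end{equation}
Both constants are best possible, for every $n$ and every $Q$.
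\end{theorem}

\begin{remark}
Summing over coordinates, we see that~\eqref{e1} also holds for functions with values in a separable real or complex Hilbert space. The exact values of the constants are tied to the Poisson characteristic; we make no claim about the best constants for the characteristic defined by cubes.
\end{remark}

The inequalities in Theorem~\ref{t1} come from their probabilistic counterparts. Let $(\FF_\tau)_{\tau\geqslant0}$ be a filtration that satisfies the usual conditions and in which all martingales are continuous, such as a Brownian filtration. For an $\FF_\infty$-measurable variable $W>0$ such that $W$ and $W^{-1}$ are integrable, and an $\FF_\infty$-measurable variable $f$ with $\E f^2W<\infty$, let
\begin{equation}\label{mart}
w_\tau=\E(W\mid\FF_\tau),\qquad \sigma_\tau=\E(W^{-1}\mid\FF_\tau),\qquad X_\tau=\E(f\mid\FF_\tau).
\end{equation}
The quadratic variation of $X$ is denoted by $\langle X\rangle$, with $\langle X\rangle_0=0$.

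\begin{theorem}\label{t2}
If $w_\tau\sigma_\tau\leqslant Q$ almost surely for all $\tau$, then
\begin{equation}\label{e2}
K_-(Q)\,\E(f-X_0)^2W\leqslant\E\langle X\rangle_\infty W\leqslant K_+(Q)\,\E f^2W.
\end{equation}
Both constants are best possible, already for the filtration of planar Brownian motion.
\end{theorem}

\begin{remark}
Continuity matters here. It is shown in~\cite{diptv} that for general filtrations even the power of $Q$ in the lower estimate changes.
\end{remark}

The last theorem describes the size of the constants.

\begin{theorem}\label{t3}
For all $Q>1$,
\begin{equation}\label{e3}
K_-(Q)>\frac1{16\,Q},\qquad K_+(Q)<4e\,Q^2.
\end{equation}
As $Q\to\infty$, we have $QK_-(Q)\to\frac1{16}$ and $Q^{-2}K_+(Q)\to4e$. As $Q\to1$,
\begin{equation}\label{e4}
K_\pm(Q)=1\pm\sqrt{\tfrac{34}3}\,\sqrt{Q-1}+O(Q-1).
\end{equation}
\end{theorem}

Theorems~\ref{t1} and~\ref{t3} together give the two inequalities in the abstract, with their sharpness. The order $\sqrt{Q-1}$ in~\eqref{e4} is of the kind found by Pattakos and Volberg~\cite{pv} for weighted norms of operators; here we also get the coefficient.

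The proofs use the Bellman function method. The variables are the averages of $f$, $w$, and $w^{-1}$, and they range over the non-convex domain $1\leqslant x_2x_3\leqslant Q$. By homogeneity, the relevant functions have the form $x_1^2x_2\,b(\log x_2x_3)$, and the concavity they need amounts to the semidefiniteness of a quadratic form built from $b$. The ordinary differential equation that makes this form degenerate can be solved in a suitable parameter, and its solutions yield the inequalities by It\^o's formula. To prove sharpness, we show that any valid constant produces a function $b$ of the same kind, and we compare that function with our solution.

Several ingredients have been used before. Exact Bellman functions on the $A_p$ domain were first computed by Vasyunin~\cite{vas}. It\^o's formula on such domains, together with a mollification based on their homogeneity, is used by Slavin and Zatitskii~\cite{sz}. Deriving a special function from an inequality in order to bound its constant is Burkholder's idea~\cite{burk}. Our gluing of two weights by rapid oscillation is in the spirit of Bourgain~\cite{bourgain}; for related constructions that keep an $A_p$ characteristic under control, see~\cite{kt,stz}. No results of these papers are needed below.

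In Section~\ref{ineq} we construct the Bellman function and prove~\eqref{e1} and~\eqref{e2}, apart from the key computation, Lemma~\ref{key}. That lemma and its converse, Lemma~\ref{compare}, are proved in Section~\ref{lemmas}. Section~\ref{sharp} establishes sharpness, and Section~\ref{size} contains the proof of Theorem~\ref{t3}.

\section{Proof of the inequalities in Theorems~\ref{t1} and~\ref{t2}}\label{ineq}

The two signs are treated together. Fix $\ve$ and a number $t>0$ with $\ve t^2<1$. For $0<z\leqslant t$, let
$$
p(z)=\frac{\gamma(t)}{t(1-\ve t^2)}+\int_z^t\frac{\gamma(u)}{u^2}\,du,\qquad
v(z)=\ve\Big(\frac{p(z)}{\gamma(z)}-\frac1z\Big),
$$
and
$$
a(z)=\frac{v(z)}z,\qquad q(z)=z\gamma(z)p(z),\qquad \ell(z)=\log\frac{q(z)}{q(t)},\qquad G(z)=\ve\big(v(z)-zv'(z)\big).
$$
The function $p$ is decreasing and $p(0+)=\infty$. Thus there is a unique $s=s(t)\in(0,t)$ with $p(s)=2p(t)$, and it depends continuously on $t$. This is the first equation in~\eqref{system}. The second one says that $Q=Q(t)$, where
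$$
Q(t)=\frac{q(t)}{q(s)}=\frac{t\gamma(t)}{2s\gamma(s)}.
$$

\begin{lemma}\label{basic}
We have
\begin{gather}
v'=1+\ve zv=\frac{zp}\gamma>0,\qquad v''=\ve(v+zv'),\qquad v(t)=tv'(t)=\frac t{1-\ve t^2},\label{ode}\\
G'=-z(v+zv'),\qquad \ell'=\frac G{v'},\qquad a'=-\frac{\ve G}{z^2},\qquad G(t)=0.\label{der}
\end{gather}
The number $a(s)$ equals the right-hand side of~\eqref{const}, and there is $s_0<s$ such that $v>0$ and $G>0$ on $(s_0,t)$. Finally, the function $Q(t)$ is continuous and its range is $(1,\infty)$.
\end{lemma}

\begin{proof}
Formulas~\eqref{ode} follow from $p'=-\gamma/z^2$ and $\gamma'=-\ve z\gamma$. They imply~\eqref{der}, since $q=\gamma^2v'$. They also give $(\gamma v)'=\gamma$ and $\gamma(t)v(t)=t^2p(t)$. As $p(t)=\int_s^t\gamma(u)u^{-2}du$, we obtain
\begin{equation}\label{vs}
\gamma(s)v(s)=\int_s^t\Big(\frac{t^2}{u^2}-1\Big)\gamma(u)\,du>0.
\end{equation}
This is the formula for $a(s)$. Since $\gamma v$ is increasing, $v>0$ on $(s_0,t]$ for some $s_0<s$. Then $G'<0$ there, and so $G>0$ on $(s_0,t)$.

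It follows that $q$ increases on $[s,t]$ and that $Q(t)>1$. As $t\to0$, the equation for $s$ reads $1/s-1/t=(1+O(t^2))/t$. Hence
\begin{equation}\label{small}
s=t/2+O(t^3),
\end{equation}
and $Q(t)\to1$. If $\ve=1$ and $t\to1$, then $p(t)\to\infty$, so $s\to0$ and $Q(t)\to\infty$. If $\ve=-1$, then $Q(t)>t^2/8$; this elementary estimate is proved in Lemma~\ref{minus} below, using only the facts already established.
\end{proof}

In particular,~\eqref{system} is solvable for every $Q>1$. Since $\ell'>0$ on $(s_0,t)$, the formula
$$
A(\ell(z))=a(z)
$$
defines a smooth positive function $A$ on the interval $(\ell(s_0),0)$. This interval contains the point $\ell(s)=-\log Q(t)$.

For a $C^2$ function $b$ of one real variable, define the quadratic form
\begin{equation}\label{form}
F_b(\beta,\nu,\lambda)=(b-1)\beta^2+2\beta(b\nu+b'\lambda)+\tfrac12(b''-b')\lambda^2+b'(2\nu\lambda-\nu^2).
\end{equation}
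Its origin is the following consequence of Taylor's formula: for any constant $c$, the coefficient of $\theta^2$ in the expansion of the function $x_1^2x_2\,b(\log x_2x_3+c)$ at the point
\begin{equation}\label{taylor}
x=\big(1+\theta\beta,\ 1+\theta\nu,\ r(1+\theta(\lambda-\nu))\big)
\end{equation}
equals $F_b(\beta,\nu,\lambda)+\beta^2$, where $b$ and its derivatives are evaluated at $\log r+c$.

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
The form $\ve F_A$ is non-negative at every point of $(\ell(s_0),0)$.
\end{lemma}

Its converse, which we will need in Section~\ref{sharp}, is as follows.

\begin{lemma}\label{compare}
Let $z\in[s,t)$. Suppose that $b$ is $C^2$ in a neighborhood of $[\ell(z),0]$ and that the form $\ve F_b$ is non-negative at every point of this interval. Then
$$
\ve z\gamma(z)\big(a(z)-b(\ell(z))\big)\leqslant\ve t\gamma(t)\big(a(t)-b(0)\big)\Big(2-\frac{p(z)}{p(t)}\Big).
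$$
\end{lemma}

Both lemmas are proved in Section~\ref{lemmas}. We now deduce a slightly more flexible version of~\eqref{e2}; the inequalities~\eqref{e2} themselves are the case $z_0=s$.

\begin{lemma}\label{ito}
Let $z_0\in[s,t)$ and suppose that the martingales~\eqref{mart} satisfy $w_\tau\sigma_\tau\leqslant q(t)/q(z_0)$ for all $\tau$. Then
\begin{align*}
\E\langle X\rangle_\infty W&\leqslant a(z_0)\,\E f^2W&&\text{if }\ve=1,\\
a(z_0)\,\E(f-X_0)^2W&\leqslant\E\langle X\rangle_\infty W&&\text{if }\ve=-1.
\end{align*}
\end{lemma}

\begin{proof}
If $\ve=-1$, replace $X$ with $X-X_0$ and $f$ with $f-X_0$. For a small $\delta>0$, let
$$
V_\tau=X_\tau^2\,w_\tau\,A\big(\log w_\tau\sigma_\tau+\ell(z_0)-\delta\big).
$$
Since $w_\tau\sigma_\tau\geqslant1$, the argument of $A$ stays in $[\ell(z_0)-\delta,-\delta]$, a compact subinterval of the domain of $A$. Thus It\^o's formula applies. Define local martingales $M$ and $N$ by
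$$
dM=X\,\frac{dw}w,\qquad dN=X\Big(\frac{dw}w+\frac{d\sigma}\sigma\Big).
$$
By the computation at~\eqref{taylor}, the differential of the finite variation part of
$$
V_\tau-\int_0^\tau w\,d\langle X\rangle
$$
is $w\,F_A(dX,dM,dN)$, where products of differentials stand for differentials of covariations. The covariation matrix is non-negative. By Lemma~\ref{key}, the last process multiplied by $\ve$ is therefore a local submartingale, and there are bounded stopping times $\tau_k\uparrow\infty$ such that
\begin{equation}\label{sub}
\ve\,\E\int_0^{\tau_k}w\,d\langle X\rangle\leqslant\ve\,\E(V_{\tau_k}-V_0).
\end{equation}
The expectation on the left increases to $\E\int_0^\infty w\,d\langle X\rangle=\E\langle X\rangle_\infty W$. Also, $w_\tau\sigma_\tau\to1$, so that $V_{\tau_k}\to A(\ell(z_0)-\delta)f^2W$ almost surely.

If $\ve=1$, then $V_0\geqslant0$. The Cauchy--Schwarz inequality gives $X_\tau^2\leqslant\sigma_\tau\E(f^2W\mid\FF_\tau)$, so the variables $V_{\tau_k}$ are uniformly integrable and we can pass to the limit in~\eqref{sub}. If $\ve=-1$, then $V_0=0$ and $V\geqslant0$, and we use Fatou's lemma instead. It remains to let $\delta\to0$.
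\end{proof}

\begin{proof}[Proof of~\eqref{e1}]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
(\PP|f|)^2\leqslant\PP(f^2w)\,\PP(w^{-1})\leqslant Q\,\frac{\PP(f^2w)}{\PP w},
\end{equation}
so $\PP f$ is well defined. Start a Brownian motion at $(x,T)\in\R^{n+1}_+$ and stop it on the boundary. The values of $\PP w$, $\PP(w^{-1})$, and $\PP f$ along its path are martingales of the form~\eqref{mart}, and $\E\int_0^\infty w\,d\langle X\rangle$ is the integral of $|\nabla\PP f|^2\,\PP w$ against the Green function of $\frac12\Delta$ with pole $(x,T)$. The integral of that Green function over $x\in\R^n$, at a point of height $y$, equals $2\min(y,T)$. Integrating~\eqref{e2} in $x$, we get
\begin{multline*}
K_-(Q)\iint P_T(x-x')\big(f(x')-\PP f(x,T)\big)^2w(x')\,dx'\,dx\\
\leqslant2\int_{\R^{n+1}_+}\min(y,T)\,|\nabla\PP f|^2\,\PP w\,dx\,dy\leqslant K_+(Q)\|f\|_w^2.
\end{multline*}
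Letting $T\to\infty$ and recalling~\eqref{LP}, we obtain the upper estimate.

By Jensen's inequality in $x$, the double integral on the left is at least $\|f-\PP f(\,\cdot\,,2T)\|_w^2$. The lower estimate will thus follow from Fatou's lemma, once we check that $\PP f(x,T)\to0$ as $T\to\infty$. The quantity $T^n\PP(f^2w)(x,T)$ is bounded, while $T^n\PP w(x,T)$ increases to a positive multiple of $\int w$. In view of~\eqref{cs}, it is enough to know that $\int w=\infty$. Let $S_T=\{T<|x|<2T\}$. For $T\geqslant1$ and positive constants $c,c'$ independent of $T$,
$$
Q\geqslant\PP w(0,T)\,\PP(w^{-1})(0,T)\geqslant c\,T^{-2n}\int_{S_T}w^{-1}\geqslant c'\Big(\int_{S_T}w\Big)^{-1}.
$$
Hence the integrals of $w$ over $S_T$ are bounded away from zero, and $\int w=\infty$.
\end{proof}

\section{Proofs of Lemmas~\ref{key} and~\ref{compare}}\label{lemmas}

Both proofs rest on one vector,
$$
\mathbf e(z)=\big(1/z,\ -\ve z,\ \ell'(z)\big),
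$$
which turns out to be the null direction of $F_A$ at the point $\ell(z)$.

\begin{proof}[Proof of Lemma~\ref{key}]
Let $z\in(s_0,t)$ and $m(z)=A'(\ell(z))$. By~\eqref{ode} and~\eqref{der},
$$
m=\frac{a'}{\ell'}=-\frac{\ve v'}{z^2},\qquad m\ell'=a'=\frac{zv'-v}{z^2},\qquad A''\ell'=m'=-\frac{v+zv'}{z^2}-\frac{2m}z.
$$
We evaluate the partial derivatives of $F_A$ at $\mathbf e(z)$:
\begin{align*}
\tfrac12\partial_\beta F_A&=\frac{a-1}z-\ve za+a'=\frac{v'-1-\ve zv}z=0,\\
\tfrac12\partial_\nu F_A&=\frac az+a'+\ve zm=\frac v{z^2}+\frac{zv'-v}{z^2}-\frac{v'}z=0,\\
\tfrac12\partial_\lambda F_A&=\frac mz+\frac{m'-a'}2-\ve zm=-\frac{v+zv'}{2z^2}-\frac{zv'-v}{2z^2}+\frac{v'}z=0.
\end{align*}
Thus $\mathbf e(z)$ is in the kernel of $F_A$. Its last coordinate is not zero, so it suffices to consider vectors with $\lambda=0$. For these,
$$
\ve F_A(\beta,\nu,0)=\ve(a-1)\beta^2+2\ve a\beta\nu+\frac{v'}{z^2}\,\nu^2.
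$$
The coefficient of $\nu^2$ is positive. Since $\ve vv'=\ve v+zv^2$, the determinant of this form is
$$
\frac{\ve(v-z)v'-zv^2}{z^3}=\frac{\ve(v-zv')}{z^3}=\frac G{z^3}>0.
$$
The lemma is proved.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{compare}]
Let $h(u)=b(\ell(u))$ for $u\in[z,t]$, so that $h'=b'\ell'$ and $h''=b''(\ell')^2+b'\ell''$. From $\ell'=\ve(v/v'-u)$ and~\eqref{ode} we get $\ell''=-v(v+uv')/(v')^2$, whence
$$
\tfrac12\big(\ell''+(\ell')^2\big)+u^2=\tfrac32u\Big(u-\frac v{v'}\Big)=-\tfrac32\ve u\ell'.
$$
Substituting $\mathbf e(u)$ into~\eqref{form} and using this identity, we find that
$$
F_b(\mathbf e(u))=\frac{h''}2+\Big(\frac2u-\frac{\ve u}2\Big)h'+\Big(\frac1{u^2}-2\ve\Big)h-\frac1{u^2}.
$$
Since $u^2(u\gamma h)'/\gamma=u^3h'+(u^2-\ve u^4)h$, this can be rewritten as
\begin{equation}\label{div}
2u^3F_b(\mathbf e(u))=\Big(\frac{u^2}\gamma(u\gamma h)'\Big)'-2u.
\end{equation}

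Let $D=\ve u\gamma\,(a-h)$. We have $(u\gamma a)'=(\gamma v)'=\gamma$, so~\eqref{div} shows that
$$
\Big(\frac{u^2D'}\gamma\Big)'=-2u^3\ve F_b(\mathbf e(u))\leqslant0.
$$
At the endpoint, $\ell'(t)=a'(t)=0$ by~\eqref{der}. Thus $h'(t)=0$ and $D'(t)=(1-\ve t^2)D(t)/t$. Consequently, for $u\in[z,t]$,
$$
\frac{u^2D'(u)}{\gamma(u)}\geqslant\frac{t^2D'(t)}{\gamma(t)}=\frac{D(t)}{p(t)}.
$$
Multiplying by $\gamma(u)/u^2=-p'(u)$ and integrating over $[z,t]$, we obtain
$$
D(t)-D(z)\geqslant D(t)\,\frac{p(z)-p(t)}{p(t)},
$$
which is the statement of the lemma.
\end{proof}

\section{Proof of sharpness in Theorems~\ref{t1} and~\ref{t2}}\label{sharp}

Inequalities~\eqref{e1} were derived from~\eqref{e2} for Brownian motion in $\R^{n+1}$, with no loss in the constants. Therefore, it is enough to prove that~\eqref{e1} is sharp.

We first move to the unit circle $\T$ with its normalized measure $dm$. For functions on $\T$, the symbol $\PP$ stands for the harmonic extension to the unit disc $\D$, and $[w]$ for the supremum of $\PP w\cdot\PP(w^{-1})$ over $\D$. For bounded $f$ and $w$, let
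$$
I(f,w)=\int_\T f^2w\,dm,\qquad L(f,w)=\frac1\pi\int_\D|\nabla\PP f|^2\,\PP w\,\log\frac1{|\omega|}\,dA(\omega),
$$
where $dA$ is the area measure. In the coordinates $\omega=e^{iu-y}$,
\begin{equation}\label{polar}
L(f,w)=\frac1\pi\int_0^{2\pi}\!\!\int_0^\infty y\,\big|\nabla_{u,y}\PP f(e^{iu-y})\big|^2\,\PP w(e^{iu-y})\,dy\,du.
\end{equation}
The functional $L$ is linear in $w$, and $L(f,1)$ is the variance of $f$. We call a pair $(f,w)$ \emph{admissible} if $f$, $w$, and $w^{-1}$ are bounded, $w>0$, and $[w]<Q$. To such a pair we assign the point
$$
x(f,w)=\Big(\int_\T f\,dm,\ \int_\T w\,dm,\ \int_\T w^{-1}\,dm\Big)\in\R^3.
$$

\begin{lemma}\label{circle}
If the upper estimate in~\eqref{main} holds on $\R^n$ with a constant $c$, then $L(f,w)\leqslant cI(f,w)$ for all admissible pairs. If the lower estimate holds with a constant $c$, then $cI(f,w)\leqslant L(f,w)$ for all admissible pairs with $\int_\T f\,dm=0$.
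\end{lemma}

\begin{proof}
Let $w^\sharp(x)=w(e^{ix_1})$ for $x\in\R^n$. Its harmonic extension is $\PP w(e^{ix_1-y})$, so $[w^\sharp]=[w]$. Let $f_R(x)$ equal $f(e^{ix_1})$ on the cube $[-R,R]^n$ and zero elsewhere. As $R\to\infty$, we have $(2R)^{-n}\|f_R\|_{w^\sharp}^2\to I(f,w)$.

Fix $M>1$ and consider the points $(x,y)$ such that $1/M<y<M$ and $x$ lies in the cube at a distance at least $\sqrt R$ from its boundary. On this set, the gradient of $\PP f_R(x,y)-\PP f(e^{ix_1-y})$ tends to zero uniformly. Comparing~\eqref{LP} with~\eqref{polar}, and letting first $R$ and then $M$ tend to infinity, we get
\begin{equation}\label{liminf}
\liminf_{R\to\infty}\,(2R)^{-n}\|g_*(f_R)\|_{w^\sharp}^2\geqslant L(f,w).
\end{equation}
This proves the first claim. Note that~\eqref{liminf} holds for every bounded $w\geqslant0$. If $f$ has mean zero, then for $w=1$ the limit exists and equals $L(f,1)$, because $g_*$ preserves the $L^2$ norm. Applying~\eqref{liminf} to both $w$ and $\sup w-w$, we see that the limit equals $L(f,w)$ in general. This proves the second claim.
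\end{proof}

The next lemma combines two admissible pairs into one. Placing them on two arcs would not keep the characteristic under control near the endpoints of the arcs, so we place them on the two sides of a strip.

\begin{lemma}\label{glue}
Let $(f_\pm,w_\pm)$ be admissible pairs and write $x(f_\pm,w_\pm)=x\pm h$. Suppose that the product of the last two coordinates is less than $Q$ on the whole segment $[x-h,x+h]$. Then there are admissible pairs $(f_N,w_N)$ such that, as $N\to\infty$,
\begin{gather*}
x(f_N,w_N)\to x,\qquad I(f_N,w_N)\to\tfrac12\big(I(f_+,w_+)+I(f_-,w_-)\big),\\
L(f_N,w_N)\to\tfrac12\big(L(f_+,w_+)+L(f_-,w_-)\big)+h_1^2x_2.
\end{gather*}
\end{lemma}

\begin{proof}
Identify $\D$ conformally with the strip $S=\{\xi+i\eta\colon|\eta|<1\}$ so that $0$ corresponds to $0$. The quantities $[w]$, $x$, $I$, and $L$ can all be computed in $S$, with harmonic measure at $0$ in place of $dm$ and with the transplanted Green function $\mathcal G$ in place of $\frac1\pi\log\frac1{|\omega|}$.

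Given bounded functions $\varphi_\pm$ on $\T$, define $\varphi_N$ on $\partial S$ by $\varphi_N(\xi\pm i)=\varphi_\pm(e^{iN\xi})$. This operation commutes with products and reciprocals, and we use it to define $f_N$ and $w_N$. The harmonic extension of $\varphi_N$ satisfies, uniformly in $S$,
\begin{equation}\label{layers}
\PP\varphi_N(\xi+i\eta)=\sum_\pm\Big[\frac{1\pm\eta}2\,\PP\varphi_\pm(0)+\PP\varphi_\pm\big(e^{iN\xi-N(1\mp\eta)}\big)-\PP\varphi_\pm(0)\Big]+O(e^{-2N}).
\end{equation}
Indeed, the sum is a bounded harmonic function, and its boundary values differ from $\varphi_N$ by $O(e^{-2N})$ because $\PP\varphi_\pm(\omega)-\PP\varphi_\pm(0)=O(|\omega|)$. Evaluating~\eqref{layers} at $0$ for $\varphi=f$, $w$, $w^{-1}$, $f^2w$, and $f^2$, we obtain the limits of $x$ and $I$, as well as the required limit of $L$ when $w_\pm=1$.

We now check admissibility. If $|\eta|\leqslant1-N^{-1/2}$, then by~\eqref{layers} the pair $(\PP w_N,\PP(w_N^{-1}))$ is uniformly within $o(1)$ of $(x_2+\eta h_2,\,x_3+\eta h_3)$. If $\pm\eta>1-N^{-1/2}$, it is uniformly within $o(1)$ of a value of $(\PP w_\pm,\PP(w_\pm^{-1}))$. All these functions are bounded, so $[w_N]<Q$ for large $N$.

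It remains to find the limit of $L$. Fix $R>1$. On the rectangle $|\xi|<R$, $|\eta|<1-1/R$, we have $|\nabla\PP f_N|^2\to h_1^2$ and $\PP w_N\to x_2+\eta h_2$ uniformly. The function $\mathcal G$ is even in $\eta$, and $\int_S\mathcal G=1$, this being the variance of $\eta$ on $\partial S$. Hence the contribution of the rectangle tends to $h_1^2x_2$ as $N\to\infty$ and then $R\to\infty$.

Near the upper side, use the variables $u=N\xi$ and $y=N(1-\eta)$, and consider the region $|\xi|<R$, $1/R<y<R$. It is disjoint from the rectangle for large $N$. By~\eqref{layers} and the interior gradient estimate for harmonic functions, $\PP f_N$ and $\PP w_N$ differ in this region from $\PP f_+(e^{iu-y})$ and $\PP w_+(e^{iu-y})$ by $O(1/N)$, and so do their gradients in $(u,y)$. Furthermore,
$$
\mathcal G=\frac yN\,\big(2k(u/N)+o(1)\big),
$$
where $k$ is the density of harmonic measure on the upper side; it is continuous and $\int_\R k=\frac12$. By periodicity in $u$ and by~\eqref{polar}, the contribution of this region tends to $\frac12L(f_+,w_+)$ as $N\to\infty$ and then $R\to\infty$. The lower side is treated in the same way. Therefore,
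$$
\liminf_{N\to\infty}L(f_N,w_N)\geqslant\tfrac12\big(L(f_+,w_+)+L(f_-,w_-)\big)+h_1^2x_2.
$$
This argument applies to any bounded non-negative $w_\pm$, and both sides are linear in $w_\pm$ once the lower limit is removed. We already know convergence and equality for $w_\pm=1$. Applying the last inequality also to $C-w_\pm$, with a large constant $C$, finishes the proof.
\end{proof}

\begin{proof}[Proof of sharpness]
Fix $\ve$ and $Q$, and let $(s,t)$ solve~\eqref{system}. Suppose that a constant $c>0$ is valid on $\R^n$ in the upper estimate in~\eqref{main} if $\ve=1$, or in the lower estimate if $\ve=-1$. We must show that $\ve c\geqslant\ve a(s)$. Let $c'=c$ if $\ve=1$, and let $c'$ be any number in $(0,c)$ if $\ve=-1$.

On the domain $\Omega=\{x\colon x_1>0,\ x_2>0,\ 1<x_2x_3<Q\}$, define
$$
\bel(x)=\lim_{\rho\to0}\ \sup\big\{\ve\big(L(f,w)-c'I(f,w)\big)\colon\ (f,w)\text{ admissible},\ |x(f,w)-x|<\rho\big\}.
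$$
This function is upper semicontinuous. We claim that
\begin{equation}\label{bounds}
-\ve c'x_1^2x_2\leqslant\bel(x)\leqslant Cx_1^2x_2
\end{equation}
for some constant $C$. For the lower bound, take $f=x_1$ and let $w$ equal $x_2(1\pm\alpha)$ on two half-circles, where $1/(1-\alpha^2)=x_2x_3$. Then $x(f,w)=x$ and $[w]=x_2x_3<Q$. If $\ve=1$, the upper bound holds with $C=0$ by Lemma~\ref{circle}. If $\ve=-1$, it follows from that lemma applied to $f-\bar f$, where $\bar f=\int f\,dm$, and from the pointwise inequality $c'f^2\leqslant c(f-\bar f)^2+C\bar f^2$.

Multiplying $f$ and $w$ by positive constants shows that
$$
\bel(x)=-\ve\,x_1^2x_2\,b\Big(\log\frac{x_2x_3}Q\Big)
$$
for a Borel function $b$ on $(-\log Q,0)$. By~\eqref{bounds}, $b$ is bounded and $\ve b\leqslant\ve c'$. Applying Lemma~\ref{glue} to almost extremal pairs for $x\pm h$, we get
\begin{equation}\label{mid}
\bel(x)\geqslant\tfrac12\big(\bel(x+h)+\bel(x-h)\big)+\ve h_1^2x_2\qquad\text{whenever }[x-h,x+h]\subset\Omega.
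\end{equation}

Let $\delta>0$ be small and let $\psi$ be a smooth probability density supported in $(\delta,3\delta)$. The function $b_\delta=b*\psi$ is smooth on $(-\log Q+3\delta,\delta)$, and $\ve b_\delta\leqslant\ve c'$ there. Inequality~\eqref{mid} is preserved by the linear substitutions $x_3\mapsto e^{-r}x_3$ and by averaging over $r$. Hence it holds for small $h$ with $b_\delta$ in place of $b$. Expanding it to the second order as in~\eqref{taylor}, we conclude that $\ve F_{b_\delta}$ is non-negative on $(-\log Q+3\delta,\delta)$.

Take $z\in(s,t)$. Then $\ell(z)>-\log Q$, so Lemma~\ref{compare} applies to $b_\delta$ for small $\delta$. It gives
$$
\ve z\gamma(z)\big(a(z)-c'\big)\leqslant t\gamma(t)\big(a(t)+\sup|b|\big)\Big(2-\frac{p(z)}{p(t)}\Big).
$$
As $z\to s$, the right-hand side tends to zero, because $p(s)=2p(t)$. Thus $\ve c'\geqslant\ve a(s)$, and we let $c'\to c$. The proofs of Theorems~\ref{t1} and~\ref{t2} are complete.
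\end{proof}

\section{How do the constants depend on $Q$?}\label{size}

In this section we prove Theorem~\ref{t3}. The function $Q(t)$ is continuous, exceeds $1$, and has limits $1$ and $\infty$ at the two ends of its domain. Hence $Q\to1$ forces $t\to0$, while $Q\to\infty$ forces $t\to1$ if $\ve=1$ and $t\to\infty$ if $\ve=-1$.

\subsection{The upper constant}
Let $\ve=1$. Since $\gamma$ is decreasing,~\eqref{const} and~\eqref{system} give
$$
s^2K_+(Q)<st^2\int_s^t\frac{du}{u^2}<t^2<t^2e^{1-t^2+s^2}=4eQ^2s^2.
$$
This is the second inequality in~\eqref{e3}. As $t\to1$, we have $s\to0$, and both $s^2K_+(Q)$ and $4eQ^2s^2$ tend to $1$. Thus $Q^{-2}K_+(Q)\to4e$.

\subsection{The lower constant}
Let $\ve=-1$ and $j=\gamma(s)v(s)/p(t)$. By the definition of $v$, we have $\gamma(s)/s=(j+2)p(t)$, and so
\begin{equation}\label{jform}
a(s)=\frac j{s^2(j+2)},\qquad Q(t)=\frac{t^2(1+t^2)}{2s^2(j+2)}.
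\end{equation}

\begin{lemma}\label{minus}
We have $0<j<2$ and $Q(t)>t^2/8$.
\end{lemma}

\begin{proof}
Let $\chi(u)=2-p(u)/p(t)$, so that $\chi(s)=0$, $\chi(t)=1$, and
$$
\chi'(u)=\frac{t(1+t^2)\gamma(u)}{u^2\gamma(t)}\geqslant\frac{(1+u^2)\gamma(u)}{t\gamma(t)}=\frac{(u\gamma(u))'}{t\gamma(t)},\qquad s\leqslant u\leqslant t.
$$
Integrating from $u$ to $t$, we get $\chi(u)\leqslant u\gamma(u)/(t\gamma(t))\leqslant\gamma(u)/\gamma(t)$. Now~\eqref{vs} and integration by parts give
$$
0<j=\int_s^t(t^2-u^2)\chi'(u)\,du=2\int_s^tu\chi(u)\,du\leqslant\frac2{\gamma(t)}\int_s^tu\gamma(u)\,du<2.
$$
The estimate for $Q(t)$ follows from~\eqref{jform}.
\end{proof}

To prove the first inequality in~\eqref{e3}, we use a value of $t$ that does not solve~\eqref{system}. Given $Q>1$, let $t^2=8Q$. By Lemma~\ref{minus}, there is $z_0\in(s,t)$ with $q(t)/q(z_0)=Q$. Since $qv'=z^2p^2$ and $p(z_0)<2p(t)$,
$$
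v'(z_0)=Q\Big(\frac{z_0p(z_0)}{tp(t)}\Big)^2v'(t)<\frac{4Q}{1+t^2}<\frac12.
$$
Therefore, by~\eqref{ode},
$$
a(z_0)=\frac{1-v'(z_0)}{z_0^2}>\frac1{2t^2}=\frac1{16Q}.
$$
Lemma~\ref{ito} shows that $a(z_0)$ is a valid constant in the lower estimate in~\eqref{e2}, and $K_-(Q)$ is the best one. Hence $K_-(Q)>1/(16Q)$.

We now return to the solutions of~\eqref{system}. Since $j/(j+2)^2\leqslant1/8$, formulas~\eqref{jform} give
$$
QK_-(Q)\leqslant\frac{t^2(1+t^2)}{16s^4},
$$
and it remains to check that $s/t\to1$ as $t\to\infty$. We have $(\gamma/u^3)'\leqslant\gamma/u^2$. Thus, for large $t$,
$$
\int_1^t\frac{\gamma(u)}{u^2}\,du\geqslant\frac{\gamma(t)}{t^3}-\sqrt e>\frac{\gamma(t)}{t(1+t^2)}=p(t),
$$
which means that $s>1$. Then $\gamma(s)>\gamma(s)/s>2p(t)$, and so $s^2\geqslant t^2-O(\log t)$. This proves that $QK_-(Q)\to1/16$.

\subsection{Characteristics close to $1$}
Let $t\to0$, with either sign of $\ve$. By~\eqref{ode}, we have $v'=1+O(t^2)$ and $v=z+O(t^3)$ on $[s,t]$. Then~\eqref{der} gives $G(z)=\frac23(t^3-z^3)+O(t^5)$. Using~\eqref{small}, we obtain
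\begin{align*}
\log Q&=\int_s^t\frac G{v'}\,dz=\frac{17}{96}\,t^4+O(t^6),\\
a(s)&=\frac1{1-\ve t^2}+\ve\int_s^t\frac G{z^2}\,dz=1+\frac{17}{12}\,\ve t^2+O(t^4).
\end{align*}
Eliminating $t$ yields~\eqref{e4} and completes the proof of Theorem~\ref{t3}.\hfill$\qed$

\begin{thebibliography}{99}

\bibitem{bo} R.~Ba\~nuelos, A.~Os\k{e}kowski, \emph{Weighted $L^2$ inequalities for square functions}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem{bourgain} J.~Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. \textbf{21} (1983), 163--168.

\bibitem{buckley} S.~M.~Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

\bibitem{burk} D.~L.~Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. \textbf{12} (1984), 647--702.

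\bibitem{diptv} K.~Domelevo, P.~Ivanisvili, S.~Petermichl, S.~Treil, A.~Volberg, \emph{On the failure of lower square function estimates in the non-homogeneous weighted setting}, Math. Ann. \textbf{374} (2019).

\bibitem{gw} R.~F.~Gundy, R.~L.~Wheeden, \emph{Weighted integral inequalities for the nontangential maximal function, Lusin area integral, and Walsh--Paley series}, Studia Math. \textbf{49} (1974), 107--124.

\bibitem{htv} S.~Hukovic, S.~Treil, A.~Volberg, \emph{The Bellman functions and sharp weighted inequalities for square functions}, in: Complex analysis, operators, and related topics, Oper. Theory Adv. Appl. \textbf{113}, Birkh\"auser, 2000, 97--113.

\bibitem{kt} S.~Kakaroumpas, S.~Treil, \emph{``Small step'' remodeling and counterexamples for weighted estimates with arbitrarily ``smooth'' weights}, Adv. Math. \textbf{376} (2021).

\bibitem{pv} N.~Pattakos, A.~Volberg, \emph{Continuity of weighted estimates in $A_p$ norm}, Proc. Amer. Math. Soc. \textbf{140} (2012).

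\bibitem{pp} S.~Petermichl, S.~Pott, \emph{An estimate for weighted Hilbert transform via square functions}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1699--1703.

\bibitem{sz} L.~Slavin, P.~Zatitskii, \emph{Dimension-free estimates for semigroup BMO and $A_p$}, Indiana Univ. Math. J. \textbf{70} (2021), 2677--2692.

\bibitem{stz} D.~Stolyarov, P.~Zatitskiy, \emph{Sharp transference principle for BMO and $A_p$}, J. Funct. Anal. \textbf{281} (2021).

\bibitem{vas} V.~Vasyunin, \emph{The sharp constant in the reverse H\"older inequality for Muckenhoupt weights}, St. Petersburg Math. J. \textbf{15} (2004), 49--79.

\bibitem{wittwer} J.~Wittwer, \emph{A sharp estimate on the norm of the continuous square function}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2335--2342.

\end{thebibliography}

\end{document}
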